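# The orbits that miss the surface $\dot I=0$ in the three-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exceptional orbits of the surface of section $\dot I=0$ in the spatial three-body problem, where $I$ is the moment of inertia. Kuwabara and Tanikawa stated that the orbits missing this surface have measure zero. We show that every orbit crosses it infinitely often in the future, unless it escapes, ends in triple collision, is a relative equilibrium, or belongs to an explicit list. Up to symmetry, the list consists of six orbits tending to Euler's solutions and, above a mass threshold, two circles of orbits tending to Lagrange's solutions. The threshold is given by a cubic equation, and the list is exact for all masses off the threshold. We bound the return time at negative energy $h$ and angular momentum $L$, except at three or four values of $h|L|^2$. If one mass is dominant, every orbit with $L\ne0$ meets the surface.

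## 1 Introduction and motivation

A numerical survey of the three-body problem saves one dimension if its initial conditions can be placed on a surface of section. Kuwabara and Tanikawa [3] proposed the surface $\dot I=0$, and stated that all orbits outside a set of measure zero meet it. Their argument goes through Chazy's classification of final motions. Its last step, on the orbits that approach the surface asymptotically, is only sketched.

A statement about almost all orbits does not say which orbits a survey loses. Nor does it say whether a given orbit comes back, or how long this takes. In the present work we take up these three questions. The exceptional orbits with $L\neq0$ turn out to fill a set of dimension at most two in the eight-dimensional shape space of [3].

The closest earlier result is Moeckel's proof of Saari's conjecture for three bodies [8, 9]. It identifies the orbits *contained* in the surface, and we use it as an input. Our task is to treat the orbits that stay on one side. Asymptotic use of the Lagrange–Jacobi identity goes back at least to Pollard [11], and estimates for a distant third body to Birkhoff [1]. Montgomery [10] gave an exact list of exceptions for a different surface, that of collinear configurations, when $L=0$. Link et al. [4] recently proved that $I$ decreases along a free-fall orbit until its first syzygy.

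In §2 we fix definitions and study long arcs on which $I$ is monotone. In §3 we analyze such arcs near a relative equilibrium and find the threshold. In §4 we state and prove the main results, and extend the measure-zero statement to $N$ bodies. In §5 we summarize them and say what remains open.

## 2 The surface $\dot I=0$

### 2.1 Definition

The bodies have masses $m_j>0$, total mass $M$, and positions $q_j\in\mathbb R^3$. The center of mass is at the origin and the gravitational constant is 1. With the mass norm $\|q\|^2=\sum m_j|q_j|^2$, put
$$I=\|q\|^2,\quad T=\tfrac12\|\dot q\|^2,\quad U=\sum_{i<j}\frac{m_im_j}{r_{ij}},\quad h=T-U,\quad L=\sum m_j\,q_j\times\dot q_j .$$
The Lagrange–Jacobi identity is
$$\ddot I=2U+4h=2T+2h. \tag{1}$$

Let $\Sigma=\{\dot I=0\}$. An orbit *crosses* $\Sigma$ when $\dot I$ changes sign. An arc is *monotone* if $I$ is monotone on it.

The masses enter the results through
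$$\beta=\frac{m_1m_2+m_2m_3+m_3m_1}{M^2},\qquad u=\sqrt{27\beta}\in(0,3].$$
The polynomial
$$g(u)=u^3+4u^2-12u+6$$
is convex for $u>0$, with $g(1)=-1$ and $g(3)=33$. So it has exactly one zero $u_*$ in $(1,3)$. One finds $u_*\approx1.440$, which corresponds to $\beta\approx0.0768$.

### 2.2 Earlier results that we use

**Sundman's continuation** (see [14]). A three-body orbit can be continued through binary collisions, which are isolated. The integrals $h$ and $L$ are preserved, $q$ and $\dot I$ are absolutely continuous, and $U$ is locally integrable. The continued orbit exists for all time unless $I\to0$ in finite time. Such a *triple collision* requires $L=0$. Three-body orbits are always continued in this way below.

**Moeckel's theorem** [9]. A solution of the three-body problem in $\mathbb R^3$ with constant $I$ is a relative equilibrium. That is, it is a uniform planar rotation of one of Euler's three collinear or Lagrange's two equilateral central configurations.

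A relative equilibrium with angular velocity $\omega$ has $|L|=\omega I$ and $-2h=U=\omega^2I$. Hence
$$I=\frac{|L|^2}{-2h},\qquad -2h|L|^2=IU^2. \tag{2}$$
The scale-invariant number $IU^2$ gives three *Euler values* and one *Lagrange value*. For a given vector $L\ne0$, the relative equilibria form five disjoint circles in phase space. An orbit *tends to* a relative equilibrium if its distance to one of these circles tends to zero.

### 2.3 Long monotone arcs

The first lemma holds for any number of bodies.

**Lemma 1.** *Let $q^n$ be orbits with the same masses and energy, defined on intervals that exhaust $\mathbb R$. Suppose that $I(q^n(t))$ tends to a finite constant, uniformly on compact intervals. Then a subsequence converges, in $C^1$ on compact intervals, to a collision-free solution with constant $I$.*

*Proof.* Let $\varphi\ge0$ be smooth with compact support. By (1),
$$2\int\varphi\,U(q^n)\,dt=\int\ddot\varphi\,I(q^n)\,dt-4h\int\varphi\,dt\ \longrightarrow\ -4h\int\varphi\,dt .$$
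So $U(q^n)$, and with it the kinetic energy, is bounded in $L^1$ on compact intervals. The $q^n$ are therefore locally bounded and equicontinuous, and a subsequence converges locally uniformly to some $q$.

Fatou's lemma gives $U(q(t))\le-2h$ almost everywhere. Since $U(q(t))$ is continuous with values in $(0,\infty]$, this holds everywhere. Thus $q$ has no collision. By Newton's equations the accelerations converge locally uniformly, and hence so do the velocities. Q.E.D.

**Lemma 2.** *Consider three bodies with fixed $h<0$ and $L$. There are constants $I_1$ and $C$ such that an arc with $I_1\le I\le I_2$ lasts at most $CI_2^{3/4}$. If $I\to\infty$ along an orbit, then $\dot I>0$ for large $t$.*

*Proof.* Since $U\ge|h|$, the smallest mutual distance is bounded. For large $I_1$, the closest pair therefore stays the same while $I\ge I_1$. Let $\mathbf r$ be its relative position and $\boldsymbol\rho$ the outer Jacobi vector, with lengths $r$ and $\rho$.

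From $T\le U\le C/r$ we see that $r|\dot{\mathbf r}|$ is bounded. Hence $\boldsymbol\rho\times\dot{\boldsymbol\rho}$ is bounded, and $\dot I=2\mu\rho\dot\rho+O(1)$, where $\mu$ is the outer reduced mass. For large $I_1$,
$$\ddot\rho=-\frac M{\rho^2}+O(\rho^{-3})\le-\frac M{2\rho^2}.$$
On an arc of duration $\tau$ with $\rho\le\rho_2$, this concavity gives $\rho\ge M\tau^2/(16\rho_2^2)$ at the midpoint. So $\tau^2\le16\rho_2^3/M$, which is the first claim.

If $\rho\to\infty$, concavity gives $\dot\rho>0$. Then $\dot\rho^2-M/\rho$ is non-increasing and has a non-negative limit. Hence $\rho\dot\rho\ge\sqrt{M\rho}\to\infty$, and $\dot I>0$ eventually. Q.E.D.

## 3 The motion near a relative equilibrium

### 3.1 An oscillator equation for $I$

Write $q=(z,y)$, where $z\in\mathbb C^3$ collects the horizontal coordinates and $y\in\mathbb R^3$ the vertical ones. Put
$$W=\|\dot z-iz\|^2+\|\dot y\|^2+\|y\|^2=2T-2L_3+I .$$
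Take a horizontal relative equilibrium with $\omega=1$ and moment of inertia $I_0$. An orbit with the same integrals has $L_3=-2h=I_0$. For such an orbit, (1) and the energy integral give exactly
$$\ddot\delta+\delta=W=I+2U-3I_0,\qquad \delta=I-I_0. \tag{3}$$

### 3.2 Reduction to local variables

In the rest of §3 we choose the units of mass and length so that $\omega=I_0=1$. The relative equilibrium is $z=e^{it}a$ with $\|a\|=1$, and the gradient of $U$ in the mass metric is $-a$ at $a$.

Let $b$ be a centered planar configuration of norm 1, orthogonal to $a$ in the Hermitian mass product. Write
$$z=e^{i\phi}\big((1+\xi)a+(x_1+ix_2)b\big),\qquad \xi,x_1,x_2\in\mathbb R .$$
We fix $L_3=1$ and ignore the cyclic angle $\phi$. This gives an analytic autonomous system for $X=(\xi,\dot\xi,x,\dot x,y,\dot y)\in\mathbb R^{10}$, with an equilibrium at $X=0$. We write $O_k$ for $O(|X|^k)$. The condition $L_3=1$ gives $\dot\phi=1-2\xi+O_2$, so
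$$\delta=2\xi+O_2,\qquad W=\dot\xi^2+4\xi^2+|\dot x|^2+\|\dot y\|^2+\|y\|^2+O_3. \tag{4}$$

By the homogeneity of $U$ and its evenness in $y$, a suitable phase of $b$ gives
$$U+\tfrac12I=\tfrac32+\tfrac32\xi^2+\tfrac12(\lambda_1x_1^2+\lambda_2x_2^2)+\tfrac12\|y\|^2-\tfrac12\langle Ay,y\rangle+O_3$$
with $\lambda_1\ge\lambda_2$. Here $\langle Ay,y\rangle=\sum m_im_j(y_i-y_j)^2/r_{ij}^3$, with the distances of $a$. The operator $A$ is positive definite on centered vectors, and $Aa=a$.

The linearized equations are
$$\ddot\xi=-\xi,\qquad \ddot y=-Ay,\qquad \ddot x_1-2\dot x_2=\lambda_1x_1,\qquad \ddot x_2+2\dot x_1=\lambda_2x_2. \tag{5}$$
The energy $h=1+\frac12W-U-\frac12I$ equals $-\frac12+H_2+O_3$, where
$$2H_2=\dot\xi^2+\xi^2+|\dot x|^2-\lambda_1x_1^2-\lambda_2x_2^2+\|\dot y\|^2+\langle Ay,y\rangle. \tag{6}$$

The exponents $s$ of the $x$-equations satisfy $(s^2-\lambda_1)(s^2-\lambda_2)+4s^2=0$. The corresponding solutions are the multiples of $ve^{st}$, where
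$$v=(2s,\ s^2-\lambda_1),\qquad v\cdot v=(\lambda_2-\lambda_1)(s^2-\lambda_1). \tag{7}$$
The dot denotes the complex bilinear product.

*Euler's case.* Let $1$ and $\alpha$ be the eigenvalues of $A$ on centered vectors. The Hessian of $U$ is $2A$ along the line and $-A$ across it, so $\lambda_1=1+2\alpha$ and $\lambda_2=1-\alpha$. For bodies in the order $i,j,k$, the equilibrium condition gives
$$r_{ij}=(m_i+m_j)r_{ij}^{-2}-m_k(r_{jk}^{-2}-r_{ik}^{-2})<(m_i+m_j)r_{ij}^{-2}.$$
So each of the two adjacent pairs contributes more than 1 to $\operatorname{tr}A=\sum(m_i+m_j)r_{ij}^{-3}$, and $\alpha>1$. Hence $\lambda_2<0<\lambda_1$. There is one real pair of exponents $\pm\sigma$, and all other exponents of (5) are imaginary.

*Lagrange's case.* Here $A$ is the identity. The classical computation of Gascheau and Routh ([12]; see [6] for this splitting) gives
$$\lambda_1+\lambda_2=3,\qquad \lambda_1\lambda_2=u^2/4,\qquad s^4+s^2+u^2/4=0. \tag{8}$$
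For $u\le1$ the four exponents are imaginary and nonzero. They are double when $u=1$. For $u>1$ they are $\pm\sigma\pm i\nu$ with $\sigma,\nu>0$.

### 3.3 The stable manifolds

By (3) and (4), a motion of the shape acts on $I$ at second order. The next lemma computes this response.

**Lemma 3.** *In Lagrange's case with $u>1$, let $x\not\equiv0$ be a solution of (5) that decays as $t\to\infty$. Let $d$ be the decaying solution of $\ddot d+d=|\dot x|^2$. Then*
$$\dot d=Ce^{-2\sigma t}\big(-P+Q\cos(2\nu t+\theta)\big),$$
*where $C>0$, $P>0$, $Q\ge0$, and $P-Q$ has the sign of $u-u_*$.*

*Proof.* Write $\dot x=\operatorname{Re}(cve^{st})$ with $s=-\sigma+i\nu$ and $c\neq0$. Then
$$|\dot x|^2=\tfrac12|c|^2|v|^2e^{-2\sigma t}+\tfrac12\operatorname{Re}\big(c^2(v\cdot v)e^{2st}\big).$$
A forcing term $e^{\gamma t}$ contributes $\gamma e^{\gamma t}/(1+\gamma^2)$ to $\dot d$. This gives the stated form, with
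$$C=|c|^2|v|^2,\qquad P=\frac{\sigma}{1+4\sigma^2},\qquad Q=\frac{|s|}{|1+4s^2|}\,\frac{|v\cdot v|}{|v|^2}.$$

By (8), $|s|^2=u/2=\sqrt{\lambda_1\lambda_2}$ and $\operatorname{Re}s^2=-1/2$. Therefore
$$4\sigma^2=u-1,\qquad |1+4s^2|^2=4u^2-3,\qquad |s^2-\lambda_1|^2=\lambda_1\lambda_2+\lambda_1+\lambda_1^2=4\lambda_1 .$$
Then (7) gives
$$\frac{|v\cdot v|}{|v|^2}=\frac{2\sqrt{\lambda_1}\,(\lambda_1-\lambda_2)}{4\sqrt{\lambda_1\lambda_2}+4\lambda_1}=\frac{\sqrt{\lambda_1}-\sqrt{\lambda_2}}2=\frac{\sqrt{3-u}}2 .$$
Consequently
$$P^2-Q^2=\frac{u-1}{4u^2}-\frac{u(3-u)}{8(4u^2-3)}=\frac{(u+1)\,g(u)}{8u^2(4u^2-3)}.$$
Q.E.D.

**Lemma 4.** *Put $k=1$ in Euler's case, and $k=2$ in Lagrange's case with $u>1$. The solutions with $X(t)\to0$ are planar and form the $k$-dimensional stable manifold of $X=0$. In Euler's case, and in Lagrange's case with $u>u_*$, each nonzero one has $\dot I<0$ for large $t$.*

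*Proof.* Let $E^s,E^u,E^c$ be the stable, unstable and center subspaces of (5). The first two have dimension $k$. The form $H_2$ is nondegenerate and has exactly $k$ negative squares. Since it is conserved by (5), it vanishes on $E^s$ and on $E^u$, and it makes $E^c$ orthogonal to $E^s\oplus E^u$. Its signature on $E^s\oplus E^u$ is therefore $(k,k)$, and it is positive definite on $E^c$.

A solution that stays close to an equilibrium for $t\ge0$ is exponentially asymptotic to a solution on a local center manifold [16]. If $X(t)\to0$, that second solution has energy $-\frac12$. On the center manifold, $X=0$ is a strict local minimum of the energy, so the second solution is zero. Hence $X(t)$ lies on the stable manifold. This manifold lies in the invariant subspace $y=\dot y=0$, because that subspace contains $E^s$.

The stable exponents are simple and all have real part $-\sigma$. So a nonzero solution on the stable manifold differs by $O(e^{-2\sigma t})$ from a nonzero decaying solution of (5), which has only an $x$-component. By (4), $W=|\dot x|^2+O(e^{-3\sigma t})$, where $x$ is this linear solution. Since $\delta$ and $\dot\delta$ tend to zero, (3) gives
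$$\dot I(t)=-\int_0^\infty W(t+\tau)\cos\tau\,d\tau=\dot d(t)+O(e^{-3\sigma t}),$$
where $d$ is the decaying solution of $\ddot d+d=|\dot x|^2$. In Euler's case $\dot d$ is a negative multiple of $e^{-2\sigma t}$. In Lagrange's case we apply Lemma 3. Q.E.D.

### 3.4 Lagrange's solution below the threshold

The next lemma covers in particular the linearly stable masses, with all their resonances. For these masses the stable manifold theorem gives no information.

**Lemma 5.** *In Lagrange's case with $u<u_*$, there is no sequence of nonzero solutions $X_n$ of energy $-\frac12$ such that $X_n(0)\to0$ and $I$ is monotone on $[-\tau_n,\tau_n]$ with $\tau_n\to\infty$.*

*Proof.* Suppose there is one, and put $\epsilon_n=|X_n(0)|$. Along a subsequence, $X_n/\epsilon_n$ converges locally uniformly to a nonzero solution $Y=(\xi,\dot\xi,x,\dot x,y,\dot y)$ of (5), with $H_2(Y)=0$. By (4), $W_n/\epsilon_n^2$ also converges locally uniformly.

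Put $d_n=\delta_n/\epsilon_n^2$. By (3),
$$d_n=\int_0^t\sin(t-\tau)\,\frac{W_n(\tau)}{\epsilon_n^2}\,d\tau+c_n\cos(t+\theta_n).$$
The integral converges in $C^1$ on compact intervals. If $c_n$ were unbounded, some $\dot d_n$ with large $n$ would take both signs on $[0,2\pi]$. So $c_n$ is bounded, and a subsequence of $d_n$ converges to a function $d$ that is monotone on $\mathbb R$.

In particular $\delta_n=O(\epsilon_n^2)$, so $\xi\equiv0$ by (4). Since $A$ is the identity, $\|\dot y\|^2+\|y\|^2$ is constant. Thus
$$\ddot d+d=|\dot x|^2+\text{const}. \tag{9}$$
We claim that $x\equiv0$. Assume the contrary.

Suppose first that $1<u<u_*$. Equations (5) are invariant under $(t,x_1,x_2)\mapsto(-t,x_1,-x_2)$, so we may assume that the part of $x$ that decays as $t\to+\infty$ is nonzero. As $t\to-\infty$, all other contributions to the right side of (9) are bounded. By Lemma 3,
$$\dot d=Ce^{-2\sigma t}\big(-P+Q\cos(2\nu t+\theta)\big)+O(|t|),\qquad t\to-\infty .$$
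Since $Q>P$, this changes sign, a contradiction.

Suppose next that $u\le1$. Then $x$ is a finite sum of terms $t^le^{\pm i\nu t}$ with $\nu>0$. Take the largest $l$ that occurs, and then the largest $\nu$ that occurs with it. The coefficient of $t^le^{i\nu t}$ is a nonzero multiple of the vector $v$ in (7). We have $v\cdot v\ne0$, because $\lambda_1>\lambda_2>0$ and $s^2<0$. So $|\dot x|^2$ contains $t^{2l}e^{2i\nu t}$ with a nonzero coefficient, and its non-oscillating part is a polynomial of degree at most $2l$.

By (9), $\dot d$ has an oscillating term of degree at least $2l$, while its non-oscillating part is zero or has degree less than $2l$. Hence $\dot d=t^m(G(t)+o(1))$ as $t\to\infty$, where $G$ is a nonzero trigonometric polynomial of mean zero. Being almost periodic, $G$ returns arbitrarily close to both a positive and a negative value at arbitrarily large times. So $\dot d$ changes sign, again a contradiction.

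Thus $\xi\equiv0$ and $x\equiv0$. Now $H_2(Y)=0$ and (6) give $Y=0$, which is impossible. Q.E.D.

## 4 The final step to the surface of section

### 4.1 The exceptional orbits

**Theorem 1.** *For any three positive masses, an orbit either exists for all future time and crosses $\Sigma$ at arbitrarily large times, or is of one of the following types:*

- *(a) it ends in triple collision;*
- *(b) $I\to\infty$;*
- *(c) it is a relative equilibrium;*
- *(d) it is not of type (c) and tends to an Euler relative equilibrium;*
- *(e) $u\ge u_*$, and it is not of type (c) and tends to a Lagrange relative equilibrium.*

*Orbits of types (d) and (e) are planar. Up to rotation, scaling and time shift, there are exactly six of type (d). For $u\ge u_*$ those of type (e) form two circles.*

*Conversely, an orbit of types (a)–(d) has a monotone final arc. The same is true of type (e) when $u>u_*$.*

*Proof.* Suppose that an orbit is not in the first alternative and is not of type (a) or (b). Then $I$ is eventually monotone and has a finite limit as $t\to\infty$.

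Apply Lemma 1 to the translates $q(t_n+\cdot)$, for arbitrary $t_n\to\infty$. It shows that a final arc is relatively compact in the collision-free phase space, and that its limit set consists of solutions with constant $I$. By Moeckel's theorem these are relative equilibria. The limit set is connected and $L$ is fixed on it, so it lies in one of the five circles.

If this circle is Lagrange's and $u<u_*$, then Lemma 5, applied to the translates, shows that the orbit is the relative equilibrium itself. So the orbit is of type (c), (d) or (e).

Planarity and the count follow from Lemma 4. Each of the three Euler equilibria has a stable manifold with two branches. Each of the two Lagrange equilibria has a two-dimensional stable manifold, whose nonzero orbits form a circle.

For the converse, type (c) is trivial and Lemma 4 treats (d) and (e). In type (a), $U\to\infty$, so $I$ is finally convex by (1), and hence finally monotone. In type (b), $I$ is convex if $h\ge0$, and Lemma 2 applies if $h<0$. Q.E.D.

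**Corollary.** *Suppose that an orbit never crosses $\Sigma$ and is not a relative equilibrium. If $L=0$, it begins or ends in triple collision. If $L\ne0$, then after reversing time if necessary, it is of type (d) or (e), and $I\to\infty$ as $t\to-\infty$.*

*Proof.* Choose the direction of time so that $I$ is non-increasing. The orbit is then of type (a), (d) or (e). The first requires $L=0$, and the other two require $L\ne0$.

Let $L\neq0$. If $I$ were bounded in the past, Theorem 1 would show that the orbit tends to a relative equilibrium in the past as well. By (2) the two limits of $I$ would agree. Then $I$ would be constant, contrary to Moeckel's theorem. Q.E.D.

Counting both directions of time, the orbits with $L\ne0$ that miss $\Sigma$ lie in twelve curves and, when $u\ge u_*$, four surfaces of the shape space.

### 4.2 The return time

Let $\mathcal E$ consist of the three Euler values, together with the Lagrange value if $u\ge u_*$.

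**Theorem 2.** *Fix $h<0$ and $L$, possibly $L=0$, with $-2h|L|^2\notin\mathcal E$. There is a constant $C$ such that every monotone arc with these integrals, other than an arc of a relative equilibrium, lasts at most*
$$C\,(1+\sup I)^{3/4},$$
*where the supremum is taken over the arc. If $u\ne u_*$ and $-2h|L|^2\in\mathcal E$, no bound in terms of $\sup I$ exists.*

*Proof.* A monotone arc consists of at most one part with $I\ge I_1$ and one part with $I\le I_1$. Lemma 2 bounds the duration of the former.

Suppose that the latter can be arbitrarily long. Cutting a part of duration $2n^2$ into $n$ pieces, we find an arc of duration $2n$ on which $I$ varies by at most $I_1/n$. Center these arcs at $t=0$. By Lemma 1 and Moeckel's theorem, a subsequence converges to a relative equilibrium with the given $h$ and $L$. By (2) and the hypothesis, it is Lagrange's and $u<u_*$. This contradicts Lemma 5.

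For the last assertion, Lemma 4 provides bounded monotone arcs of infinite duration. Q.E.D.

### 4.3 The planetary case

The Corollary leaves some candidates for orbits that miss $\Sigma$. When one mass dominates, we can exclude them all. No assumption is made on the ratio of the two small masses.

**Theorem 3.** *There is $\epsilon_0>0$ such that, if $m_2+m_3\le\epsilon_0M$, every orbit with $L\ne0$ is a relative equilibrium or crosses $\Sigma$.*

*Proof.* Otherwise there is a sequence of counterexamples with $M=1$, $m_3\le m_2$ and $\epsilon=m_2+m_3\to0$. We omit the index of the sequence, and assume that $\kappa=m_3/m_2$ tends to some $\kappa_0\in[0,1]$.

Since $u\to0$, the Corollary lets us assume that each orbit is planar, comes from infinity with $I$ non-increasing, and tends to an Euler relative equilibrium. We scale lengths so that this equilibrium has $\omega=1$. Then (3) holds, and $\delta$ decreases from $\infty$ to $0$.

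*Step 1: normalization.* Put $f(r)=r^2+2/r-3=(r-1)^2(r+2)/r$. Since $I=\sum m_im_jr_{ij}^2$, equation (3) gives
$$W=\sum m_im_jf(r_{ij})-e_0,\qquad \delta=\sum m_im_j(r_{ij}^2-1)-\tfrac13e_0, \tag{10}$$
where $e_0=3(I_0-\beta)$ is the value of $\sum m_im_jf(r_{ij})$ at Euler's configuration.

This sum is convex on collinear configurations with a given order, so Euler's configuration minimizes it there. Compare with $r_{12}=r_{13}=1$ if body 1 is in the middle, and with $r_{12}=1$, $r_{13}=1\pm\epsilon^{1/3}$ otherwise. We get $e_0=O(m_3\epsilon^{2/3})$. In particular, the distance $r_{13}$ of Euler's configuration tends to 1.

Regard positions as complex numbers, and put
$$p_j=q_j-q_1,\quad r_j=|p_j|,\quad D=p_3-p_2,\quad R=\frac{p_2+\kappa p_3}{1+\kappa},\quad d=\frac\delta{m_3},\quad w=\frac W{m_3}.$$
Let $t=0$ be the last time at which
$$\max\big(d,\ |r_3^2-1|\big)=\tfrac14 . \tag{11}$$
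We shall contradict (11) by showing that $d(0)\to0$ and $r_3(0)\to1$.

*Step 2: estimates for $t\ge0$.* By (10) and (11), $|r_2^2-1|\le(\frac12+o(1))\kappa$. So $p_2$ and $p_3$ stay in a fixed annulus. Uniformly for $t\ge0$,
$$d=\kappa^{-1}(r_2^2-1)+r_3^2-1+o(1), \tag{12}$$
$$w=\kappa^{-1}f(r_2)+f(r_3)+\frac{2m_2}{|D|}+o(1),\qquad \kappa^{-1}f(r_2)=O(\kappa). \tag{13}$$
The definition of $W$, equation (3), and Newton's equations give
$$w=m_1\frac{1+\kappa}\kappa|\dot R-iR|^2+\frac{|\dot D-iD|^2}{1+\kappa}, \tag{14}$$
$$d(t)+d(t+\pi)=\int_0^\pi w(t+\tau)\sin\tau\,d\tau, \tag{15}$$
$$\ddot R=-\frac{p_2r_2^{-3}+\kappa p_3r_3^{-3}}{1+\kappa},\qquad \ddot D=-\frac{\epsilon D}{|D|^3}-m_1\Big(\frac{p_3}{r_3^3}-\frac{p_2}{r_2^3}\Big). \tag{16}$$

By (13) and (14), $|\dot D|^2\le C(1+\epsilon/|D|)$. Hence $|D(t)-D(t')|\le C(|t-t'|+\epsilon)$. Also $R$ and $\ddot R$ are bounded. Along a subsequence, $D$ converges uniformly and $R$ converges in $C^1$, on compact subsets of $[0,\infty)$.

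The angular momentum integral is
$$m_1\epsilon\operatorname{Im}(\bar R\dot R)+\frac{m_2m_3}{\epsilon}\operatorname{Im}(\bar D\dot D)=I_0=\epsilon(1+o(1)),$$
and $|D||\dot D|\le C(|D|+\sqrt{\epsilon|D|})$. Therefore, in the limit,
$$\operatorname{Im}(\bar R\dot R)=1\quad\text{at every time when }D=0. \tag{17}$$

If $\kappa_0=0$, we need one more estimate. We have $|R|^2=1+O(\kappa)$ and $\ddot R=-R+O(\kappa)$. So on any interval of length $2\pi$, $R=c_+e^{it}+c_-e^{-it}+O(\kappa)$ in $C^1$, with
$$|c_+c_-|=O(\kappa),\qquad |c_+|^2+|c_-|^2=1+O(\kappa).$$
Since $d\le\frac14$, (14) and (15) give $c_-=O(\sqrt\kappa)$. Hence $|c_+|\to1$, $c_-=O(\kappa)$, and
$$\kappa^{-1}|\dot R-iR|^2=O(\kappa). \tag{18}$$

*Step 3: the limit $D$ is not identically zero.* In this step the letters denote the limits. Let $J$ be a component of $\{t\ge0:D(t)\ne0\}$. On $J$ the convergence is locally in $C^2$, and $p_2,p_3$ solve Kepler's equation $\ddot p=-p/|p|^3$. With $v_j=\dot p_j-ip_j$, equations (13) and (14) become
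$$w=\kappa_0^{-1}|v_2|^2+|v_3|^2=\kappa_0^{-1}f(r_2)+f(r_3). \tag{19}$$
If $\kappa_0=0$, the terms with $\kappa_0^{-1}$ are absent, and $r_2=1$, $v_2=0$ by (18).

Suppose that $D$ vanishes at an endpoint of $J$, and let $r=r_2=r_3$ there. If $\kappa_0=0$, then $r=1$, and (19) gives $v_3=0=v_2$. If $\kappa_0>0$, then (17) and (19) give, at this endpoint,
$$\frac{\kappa_0|\dot D|^2}{(1+\kappa_0)^2}=f(r)-|\dot R-iR|^2\le f(r)-\Big(\frac1r-r\Big)^2=-\Big(1-\frac1r\Big)^2\le0 .$$
In both cases the two Kepler solutions have the same position and velocity there. They then coincide on $J$, which is absurd. Hence $J=[0,\infty)$.

Both Kepler solutions stay in the annulus, so they are periodic, and $w$ is almost periodic by (19). Along a further subsequence the bounded monotone functions $d$ converge to a monotone solution of $\ddot d+d=w$. By (15), $d(t)+d(t+\pi)$ is monotone and almost periodic, hence constant. So $d$ is constant and $w=d\le\frac14$.

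If $\kappa_0=0$, then $f(r_3)$ is constant, and so is $r_3$. If $\kappa_0>0$, then (12) and (19) show that $r_2^2+\kappa_0r_3^2$ and $r_2^{-1}+\kappa_0r_3^{-1}$ are constant. Their gradients are independent unless $r_2=r_3$, so again $r_2$ and $r_3$ are constant. Both motions are therefore circular.

A retrograde circle has $|v_j|=r_j+r_j^{-1/2}>1$, which is excluded by $w\le\frac14$. A prograde circle has
$$|v_j|^2-f(r_j)=3-2\sqrt{r_j}-1/r_j\le0,$$
with equality only for $r_j=1$. By (19), $r_2=r_3=1$ and $d=w=0$. This contradicts (11).

*Step 4: the limit $D$ is identically zero.* Suppose that $\kappa_0>0$. By (16), the limit $R$ is a bounded Kepler solution, and by (17) it has angular momentum 1. By (12), $|R|$ is monotone. So $R$ is the unit circular motion, and (12) contradicts (11).

Suppose that $\kappa_0=0$. Then $r_3\to1$ and $|D||\dot D|\to0$, uniformly on $[0,\pi]$. Equations (13), (14) and (18) give $|\dot D|^2=2\epsilon/|D|+o(1)$ there. By (16),
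$$\frac{d}{dt}\operatorname{Re}(\bar D\dot D)=\frac\epsilon{|D|}+o(1).$$
Integration gives $\int_0^\pi\epsilon|D|^{-1}dt\to0$. Hence $\int_0^\pi w\,dt\to0$ by (13). Since $d\ge0$, (15) gives $d(0)\to0$. This contradicts (11) once more. Q.E.D.

### 4.4 An extension to $N$ bodies

The measure-zero statement of [3] needs neither Chazy's classification nor Saari's conjecture. In this subsection solutions are not continued through collisions.

**Theorem 4.** *Consider $N\ge3$ bodies in the plane or in space, and a maximal solution that misses $\Sigma$. Choose the direction of time so that $\dot I<0$. Then either the solution ends in a collision, or its forward orbit is complete and relatively compact, with a limit set consisting of solutions with constant $I$. The solutions that miss $\Sigma$ have measure zero.*

*Proof.* The function $I$ is bounded in the future. By von Zeipel's theorem, a singularity with bounded $I$ is a collision [5]. Solutions ending in collision have measure zero [13, 2]. If there is no future singularity, Lemma 1 gives the second alternative.

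For a compact subset $K$ of the phase space, let $S$ be the Borel set of states whose forward orbit stays in $K$ with $\dot I<0$. The time-one map $\Phi$ preserves volume and maps $S$ into $S$. So $\Phi(S)$ has full measure in $S$, and $\int_S I\circ\Phi=\int_S I$. Since $I\circ\Phi<I$ on $S$, the set $S$ is null. Countably many sets $K$ suffice. Q.E.D.

## 5 Summary and Discussion

We have replaced the unspecified null set of [3] by an explicit description. The results are the following.

1. Apart from escapes, triple collisions and relative equilibria, the orbits that stop crossing $\dot I=0$ are six orbits tending to Euler's solutions and, for $u>u_*$, two circles of orbits tending to Lagrange's solutions.
2. The threshold $u_*\approx1.440$ differs from Routh's stability limit $u=1$. For $1<u<u_*$, orbits tending to Lagrange's solution exist, but they cross the surface infinitely often.
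3. For $u\ne u_*$, the negative-energy integral manifolds that admit a bound on the return time in terms of $I$ are exactly those with $-2h|L|^2\notin\mathcal E$.
4. With a dominant mass, a survey started on $\dot I=0$ loses no orbit of nonzero angular momentum.

Some questions remain. At $u=u_*$ the leading term in Lemma 3 touches zero, and we have not decided whether the orbits of type (e) are finally monotone. The constants in Theorems 2 and 3 come from compactness and are not explicit.

We also have not decided whether, for some masses outside the range of Theorem 3, an orbit of type (d) or (e) is monotone for *all* time. Numerical work shows that a test particle leaving the outer collinear point of a binary escapes for a range of mass ratios [15]. This suggests that such orbits exist, but it is not a proof.

For more than three bodies, any proved case of Saari's conjecture turns the limit set in Theorem 4 into a set of relative equilibria. The recent preprint [7] treats four equal masses in the plane.
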